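\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{eg}{Example}

\newcommand\la\lambda
\newcommand\ka\kappa
\newcommand\hl{\hat\lambda}
\newcommand\h{\mathcal{H}}
\newcommand\bbf{\mathbb{F}}
\newcommand\sym{\mathfrak{S}}
\newcommand\lad{\operatorname{lad}}
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\step[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Reducible Specht modules by counting]{A counting proof of the Fayers--Lyle theorem on reducible Specht modules at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayers and Lyle proved that if a doubly-singular partition labels an irreducible Specht module for the Hecke algebra $\h_{\bbf,-1}(\sym_n)$ in characteristic $0$, then it or its conjugate is an FM-partition. We give a short proof based on counting tableaux. It needs neither homomorphisms between Specht modules nor the Fock space.
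\end{abstract}
\maketitle

\section{Introduction}

Let $\bbf$ be a field and let $q\in\bbf^\times$. The Hecke algebra $\h_n=\h_{\bbf,q}(\sym_n)$ has generators $T_1,\dots,T_{n-1}$, which satisfy the braid relations of $\sym_n$ and the quadratic relations $(T_i-q)(T_i+1)=0$. It has a Specht module $S^\la$ for every partition $\la$ of $n$ \cite{DJ}, and one would like to know which of these are irreducible. The answer is known when $q\neq-1$; see \cite[\S2.2]{FL1} for an account. For $q=-1$ in characteristic $0$, Fayers and Mathas conjectured an answer, and Fayers and Lyle \cite{FL2} proved that every Specht module predicted to be reducible is reducible. Their proof uses Carter--Payne homomorphisms \cite{L}, canonical bases of the Fock space, and a new family of homomorphisms whose construction fills more than half of \cite{FL2}. It also depends on their earlier theorem on broken ladders \cite{FL1}.

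Here we prove both theorems by an elementary method. If $S^\la$ is irreducible, then it is a composition factor of $S^\ka$ for various partitions $\ka$ obtained by rearranging the nodes of $\la$. So $\la$ cannot have more standard tableaux with a given residue sequence than $\ka$ has. For suitable residue sequences these numbers are easy to compare; in particular, the new homomorphisms of \cite{FL2} are replaced by the count in Lemma~\ref{L:mirror}. The only results we quote are the standard ones in Proposition~\ref{P:known}.

Comparing modules with the same regularisation is not a new idea: Fayers \cite{F} compares their degrees in his work on spin characters. The tableaux we count are those underlying the algorithm of Lascoux, Leclerc and Thibon \cite{LLT}. Our final induction follows the outline of \cite[\S3.2]{FL2}, but is proved here in full.

Section~\ref{S:main} states the theorem. Section~\ref{S:proof} develops the method and deduces the theorem from the result on broken ladders, and so replaces the arguments of \cite{FL2}. Section~\ref{S:broken} proves the result on broken ladders by the same method, and may be omitted by a reader who is content to quote \cite{FL1}.

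\section{The main theorem}\label{S:main}

From now on $q=-1$ and $\bbf$ has characteristic $0$. We identify a partition $\la$ with its set of \emph{nodes} $\{(r,s)\mid 1\ls s\ls\la_r\}$, drawn with row $1$ at the top. We write $\ell(\la)$ for the number of rows and $\la'$ for the conjugate. A node is \emph{removable} or \emph{addable} if removing it from $\la$, or adding it to $\la$, gives a partition. The \emph{residue} of $(r,s)$ is $s-r$ modulo $2$, and an \emph{$i$-node} is a node of residue $i$. We call $\la$ \emph{irreducible} if $S^\la$ is irreducible.

A \emph{gap} of $\la$ is an index $r$ with $\la_r-\la_{r+1}\gs2$. Let $G(\la)$ be the set of gaps, and let $R(\la)=G(\la')$, which is the set of repeated positive parts of $\la$. The partition $\la$ is \emph{$2$-regular} if $R(\la)$ is empty, and \emph{$2$-singular} otherwise. It is \emph{doubly-singular} if $G(\la)$ and $R(\la)$ are both non-empty. An addable node is \emph{inner} if it lies in neither the first row nor the first column.

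\begin{defn}
For a doubly-singular partition $\la$, put $a=\max G(\la)$ and $c=c(\la)=\ell(\la)-a$, and let $b$ be the largest index with $\la_b=\la_{b+1}>0$. Then $\la$ is an \emph{FM-partition} if:
\begin{itemize}
\item $a$ is the only gap of $\la$;
\item $\la_b\gs a-1\gs b$;
\item $\la_1>\dots>\la_c$;
\item the inner addable nodes have a common residue, which is shared by every addable node if $c>0$.
\end{itemize}
\end{defn}

The conjecture of Fayers and Mathas is that the following theorem and its converse both hold. We do not consider the converse.

\begin{thm}[Fayers--Lyle \cite{FL2}]\label{T:main}
Let $\bbf$ have characteristic $0$, and let $\la$ be a doubly-singular partition of $n$. If the $\h_{\bbf,-1}(\sym_n)$-module $S^\la$ is irreducible, then $\la$ or $\la'$ is an FM-partition.
\end{thm}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{Techniques for proving reducibility}

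\subsubsection{Ladders}

Put $\lad(r,s)=r+s-1$. The nodes $A$ with $\lad A=t$ form \emph{ladder $t$}, and two nodes have the same residue exactly when their ladders have the same parity. The \emph{successors} of $(r,s)$ are $(r+1,s)$ and $(r,s+1)$, and $(r,s)$ is a \emph{predecessor} of each. A ladder of $\la$ is \emph{broken} if the nodes of $\la$ in it are not consecutive, and $\la$ is \emph{unbroken} if it has no broken ladder.

For $1\ls r\ls\ell(\la)$ put $\hl_r=\la_r+r$, so that row $r$ meets ladders $r,\dots,\hl_r-1$. Ladder $t$ of $\la$ has size $\min\{t,\ell(\la)\}-|\{r\mid\hl_r\ls t\}|$. Between rows $r$ and $r+1$ the sequence $\hl$ rises by $1$ if $\la_r=\la_{r+1}$, falls if $r$ is a gap, and is otherwise constant. Thus $\la$ is unbroken if and only if $\hl$ never rises after it has fallen.

\begin{propn}[{\cite[Theorem~2.1]{FL1}}]\label{P:broken}
Every irreducible partition is unbroken.
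\end{propn}

We prove this in Section~\ref{S:broken}. In the present section it is used only in the last line.

Let $\la^{-i}$ be obtained from $\la$ by removing all removable $i$-nodes, and $\la^{+i}$ by adding all addable $i$-nodes. Only ladders of residue $i$ change. In $\la^{-i}$ such a ladder consists of the predecessors of the nodes of $\la$ in the next ladder. In $\la^{+i}$ it consists of the nodes all of whose predecessors lie in $\la$. Hence \emph{if $\la$ is unbroken, so are $\la^{-i}$ and $\la^{+i}$}.

\subsubsection{Regularisation and branching}

A partition $\la$ is \emph{alternating} if $\la_r-\la_{r+1}$ is odd for $1\ls r<\ell(\la)$. Square brackets denote classes in the Grothendieck group.

\begin{propn}\label{P:known}\leavevmode
\begin{enumerate}
\item \cite[Exercise~3.14]{M} $\la$ is irreducible if and only if $\la'$ is.
\item \cite[Theorem~4.15]{JM}, \cite{DJ} A $2$-regular partition is irreducible if and only if it is alternating. Distinct alternating partitions label non-isomorphic modules.
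\item \cite[Theorem~6.21]{J} If $\la$ and $\ka$ have the same ladder sizes, then $S^\la$ and $S^\ka$ have a common composition factor, namely the one labelled by their regularisation.
\item \cite[\S6.1]{M}, \cite[Proposition~5.20 and \S7.2]{CR} For $i=0,1$ there are exact functors $e_i$ and $f_i$ with
\[
[e_iS^\la]=\sum_A[S^{\la\setminus A}],\qquad [f_iS^\la]=\sum_B[S^{\la\cup B}],
\]
where $A$ runs over the removable and $B$ over the addable $i$-nodes. If $D$ is an irreducible module and $m$ is maximal with $e_i^mD\neq0$, then $[e_i^mD]=m!\,[E]$ for an irreducible module $E$, and $D$ is determined by $i$, $m$ and $E$. The same holds for $f_i$.
\end{enumerate}
\end{propn}

Write $\la\preceq\ka$ if $[S^\ka]-[S^\la]$ is a non-negative combination of classes of irreducible modules. The first part of the next lemma is well known; see \cite[Lemma~2.13]{BK} and \cite[\S3]{FL1}.

\begin{lemma}\label{L:compare}
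Suppose $\la$ is irreducible.
\begin{enumerate}
\item $\la^{-i}$ and $\la^{+i}$ are irreducible for $i=0,1$.
\item We have $\la\preceq\ka$ if $\ka$ has the same ladder sizes as $\la$, or if $\ka$ is obtained from $\la$ by replacing a removable node with an addable node of the same residue.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\la$ has $m$ removable $i$-nodes, then $[e_i^mS^\la]=m!\,[S^{\la^{-i}}]$ and $e_i^{m+1}S^\la=0$. So $\la^{-i}$ is irreducible, and similarly so is $\la^{+i}$.

The first case of (2) follows from Proposition~\ref{P:known}(3). In the second case, let $i$ be the residue in question. Then $[e_i^mS^\ka]=m!\,[S^{\la^{-i}}]$ and $e_i^{m+1}S^\ka=0$. Some composition factor $D$ of $S^\ka$ has $e_i^mD\neq0$, and $D\cong S^\la$ by Proposition~\ref{P:known}(4).
\end{proof}

\subsubsection{Fillings}

A \emph{filling} of $\ka$ is a function $T$ from $\ka$ to the positive integers which increases strictly along rows and down columns, and satisfies $T(A)\equiv\lad A\pmod2$ for all $A$. Its \emph{content} is the sequence $\gamma$ in which $\gamma_t$ is the number of entries equal to $t$. Let $N_\gamma(\ka)$ be the number of fillings of $\ka$ with content $\gamma$.

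\begin{lemma}\label{L:count}
If $\la\preceq\ka$, then $N_\gamma(\la)\ls N_\gamma(\ka)$ for every $\gamma$.
\end{lemma}

\begin{proof}
The dimension of $e_0^{\gamma_1}e_1^{\gamma_2}e_0^{\gamma_3}\cdots S^\ka$ is the number of standard $\ka$-tableaux whose residue sequence is a block of $\gamma_1$ zeroes, then a block of $\gamma_2$ ones, and so on. Adjacent nodes have different residues, so replacing the entries in the $t$th block by $t$ gives a filling. Each filling of content $\gamma$ arises $\prod_t\gamma_t!$ times. The lemma now follows from exactness.
\end{proof}

For any filling $T$, the function $T-\lad$ is even, non-negative, and weakly increasing along rows and columns. Call $A$ \emph{late} if $T(A)>\lad A$. If $X\subseteq\ka$ contains all successors in $\ka$ of its nodes, then adding $2$ to the function $\lad$ on $X$ gives a filling; we say this is obtained by \emph{delaying} $X$. To keep track of late nodes, put
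\[
Y_t=Y_t(T)=\{A\in\ka\mid \lad A\ls t<T(A),\ \lad A\equiv t\ (\mathrm{mod}\ 2)\}.
\]
These sets determine $T$, and a late node in ladder $t$ lies in $Y_t$. If $T$ is obtained by delaying $X$, then $Y_t$ is the part of $X$ in ladder $t$. We use two further facts repeatedly.
\begin{itemize}
\item The successors in $\ka$ of a node in $Y_t$ lie in $Y_{t+1}$.
\item $|Y_t|$ depends only on $\gamma$ and the ladder sizes: it is the number of nodes in ladders $t,t-2,\dots$ minus $\gamma_t+\gamma_{t-2}+\cdots$.
\end{itemize}

Our first application was obtained from Carter--Payne homomorphisms in \cite[Proposition~4.6]{FL1}.

\begin{lemma}\label{L:CP}
An irreducible partition cannot have a removable node $A$ and an addable node $B$ of the same residue with $\lad A<\lad B$.
\end{lemma}

\begin{proof}
Suppose $\la$ does, and replace $A$ with $B$ to get $\ka$, so that $\la\preceq\ka$. Every filling of $\ka$ has a larger sum of entries than the filling $\lad$ of $\la$. This contradicts Lemma~\ref{L:count}.
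\end{proof}

\subsubsection{Partitions with more columns than rows}

\begin{lemma}\label{L:sort}
Suppose $\la$ is irreducible, $l=\ell(\la)<\la_1$, and $\hl_r\gs\hl_1$ for all $r\ls l$. Then $\hl_1\ls\dots\ls\hl_l$.
\end{lemma}

\begin{proof}
The sequence $\hl$ starts at its minimum and rises in steps of $1$, so it takes every value up to its maximum. Its increasing rearrangement is therefore $\hat\ka$ for a partition $\ka$ with $l$ rows and the same ladder sizes as $\la$. Every row of $\la$ or $\ka$ meets ladders $l$ and $l+1$.

Fix $x<l$, and delay rows $x+1,\dots,l$ of $\la$. Since $\la\preceq\ka$, there is a filling of $\ka$ with the same content. For this filling $|Y_l|=|Y_{l+1}|=l-x$, so the injection $(r,s)\mapsto(r,s+1)$ from $Y_l$ to $Y_{l+1}$ is a bijection. If $(r,s)\in Y_l$ with $r<l$, then $(r+1,s)\in Y_{l+1}$, and hence $(r+1,s-1)\in Y_l$. Repeating this step must lead to $(l,1)$. So $Y_l$ consists of the nodes of ladder $l$ in rows $x+1,\dots,l$, and in these rows every node of $\ka$ from ladder $l$ onwards is late. Thus
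\[
\sum_{r>x}(\hat\ka_r-l)\ls\sum_{t\gs l}|Y_t|=\sum_{r>x}(\hl_r-l).
\]
So for every $x$, the last $l-x$ terms of $\hl$ are its largest terms.
\end{proof}

\begin{lemma}\label{L:low}
If $\la$ is irreducible, unbroken and $2$-singular, then $\hl_x\gs\hl_1$ for every gap $x$.
\end{lemma}

\begin{proof}
Choose a counterexample $(\la,x)$ minimising $\sum_{r\ls x}\max\{\hl_r-\hl_1,0\}$. Let $j$ be the residue of $(1,\la_1+1)$, and put $i=1-j$. By Lemma~\ref{L:CP}, $(x,\la_x)$ is an $i$-node. The sequence $\hl$ has fallen before row $x-1$ or falls there, so $\la_{x-1}>\la_x$. Hence $B=(x,\la_x+1)$ is an addable $j$-node.

The partition $\nu=\la^{+j}$ is irreducible and unbroken, has $x$ as a gap, and satisfies $\hat\nu_x<\hat\nu_1$. If $\la_b=\la_{b+1}>0$, then $b+1<x$ and $\hl_{b+1}>\hl_1$. Passing to $\nu$ lengthens row $1$ but not row $b+1$, so our sum decreases. By minimality $\nu$ is $2$-regular, and hence alternating. Thus every row of $\nu$ ends in a removable $j$-node, and $\sigma=\la^{-j}=\nu^{-j}$ is alternating too. For each gap $y$ of $\sigma$, removing two nodes from row $y$ gives another alternating partition $\sigma^y$.

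Let $m$ be the number of removable $j$-nodes of $\la$; then $m\gs1$ because $\la\neq\sigma$. Replace one of them with $B$ to get $\ka$, so that $\la\preceq\ka$. From $\la$ we can remove $(x,\la_x)$ and then $m+1$ nodes of residue $j$ to reach $\sigma^x$. So $S^{\sigma^x}$ is a composition factor of $e_j^{m+1}e_iS^\la$.

On the other hand, a removable $i$-node of $\ka$ has the form $(y,\sigma_y)$ with $y\neq x$. As $\sigma$ is $2$-regular, the only node which its removal can make removable is $(y,\sigma_y-1)$. So $[e_j^{m+1}e_iS^\ka]$ is a sum of classes $[S^{\sigma^y}]$ with $y\neq x$. By Proposition~\ref{P:known}(2), this contradicts $\la\preceq\ka$.
\end{proof}

These lemmas recover the criterion which is proved in \cite[\S3.1.3]{FL2} using the Fock space.

\begin{cory}\label{C:wide}
Suppose $\la$ is irreducible, unbroken and $2$-singular, with $l=\ell(\la)<\la_1$ and $\la_l\gs2$. Then $G(\la)=\{l\}$.
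\end{cory}

\begin{proof}
Lemma~\ref{L:low} gives $\hl_l\gs\hl_1$. As $\la$ is unbroken, $\hl_r\gs\hl_1$ for all $r$. By Lemma~\ref{L:sort}, $\hl$ never falls.
\end{proof}

\subsubsection{Reflection}

The next lemma takes the place of the homomorphisms constructed in \cite[\S4]{FL2}.

\begin{lemma}\label{L:mirror}
Suppose $\la$ is irreducible and unbroken, with $\la_1=\la_2=\ell(\la)=l$ and $\la_l=2$. If $G(\la)=\{a,l\}$ with $a<l$, then $R(\la)=\{l\}$.
\end{lemma}

\begin{proof}
Since $\la$ contains $(2,l)$ and $(l,2)$, its first $l+1$ ladders form the partition $\rho=(l,l,l-1,\dots,2)$. We have $\hl_1\ls\dots\ls\hl_a>\hl_{a+1}=\dots=\hl_l=l+2$, so $M=\la\setminus\rho$ lies in rows $3,\dots,a$. The reflection
\[
\theta(r,s)=(s+a-l,\ r+l-a)
\]
preserves ladders and successors, and maps rows $3,\dots,a$ of ladder $l+2$ to themselves. So $\ka=\rho\cup\theta(M)$ is a partition with the same ladder sizes as $\la$. As $\theta$ takes row $a$ to column $l$, we have $\ka'_l=\hl_a-l$.

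Suppose $\la$ has a repeated part less than $l$. The sequence $\hl$ equals $l+\la'_l$ in row $\la'_l$ and rises again later, so $\ka'_l>\la'_l$. Let $T_0$ be the filling of $\la$ obtained by delaying column $l$, and let $\gamma$ be its content.

For a filling $T$ of $\ka$ with content $\gamma$, we have $Y_t=\varnothing$ for $t<l$ and $|Y_l|=|Y_{l+1}|=1$. So exactly one node of ladder $l$ is late, and it has at most one successor in $\ka$. It is therefore $(1,l)$ or $(l,1)$. If it were $(1,l)$, the whole of column $l$ would be late, and $T$ would have a larger sum of entries than $T_0$. So the late nodes in $\rho$ are precisely $(l,1)$ and $(l,2)$.

Since $(l,2)$ has no successor in $\la$, the function equal to $T$ on $\rho$ and to $T\circ\theta$ on $M$ is a filling of $\la$ with content $\gamma$. Different choices of $T$ give different fillings, and none gives $T_0$, in which $(l,1)$ is not late. Hence $N_\gamma(\la)>N_\gamma(\ka)$, contradicting $\la\preceq\ka$.
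\end{proof}

\begin{eg}
For $\la=(6^2,5^3,2)$ we get $\ka=(6^4,3,2)$ and $\gamma=(1,2,3,4,5,5,4,3,2)$. There are two fillings of $\la$ with this content, obtained by delaying the last row or the last column. For $\ka$ only the last row can be used. So $S^\la$ is reducible.
\end{eg}

\subsection{Analysis of partitions}

We first restate the definition of an FM-partition. Suppose $\la$ is unbroken and doubly-singular, and that its inner addable nodes have a common residue. Every gap comes after row $b$, so $a-1\gs b$. Also $\la_b=\min R(\la)$, and $c(\la')=\la_1-\max R(\la)$ is the number of rows above the first pair of equal rows. So $\la$ is an FM-partition if and only if:
\begin{itemize}
\item[(F1)] $\la$ has just one gap $a$;
\item[(F2)] $\min R(\la)\gs a-1$;
\item[(F3)] $c(\la)\ls c(\la')+1$;
\item[(F4)] if $c(\la)>0$, then all addable nodes of $\la$ have the same residue.
\end{itemize}

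\begin{propn}\label{P:unbroken}
If $\la$ is irreducible, unbroken and doubly-singular, then $\la$ or $\la'$ is an FM-partition.
\end{propn}

\begin{proof}
We use induction on $|\la|$. Put $l=\ell(\la)$; by conjugating, we may assume $\la_1\gs l$. If $\la$ is a rectangle then it is an FM-partition, so assume it is not.

If $b+1$ is a gap, call the last node of row $b+1$ the \emph{point}, as in \cite{FL2}. Every other removable node $(r,\la_r)$ has an inner addable node as a successor, namely $(r,\la_r+1)$ if $r>b+1$, and $(r+1,\la_r)$ otherwise. Every inner addable node arises in this way. By Lemma~\ref{L:CP}, it follows that the removable nodes other than the point have a common residue $i$, and the inner addable nodes have residue $j=1-i$.

Put $\mu=\la^{-i}$. This is irreducible, unbroken and smaller than $\la$, so if it is doubly-singular then $\mu$ or $\mu'$ is an FM-partition. Let $r<l$. If $\la_r-\la_{r+1}=1$ then row $r$ loses a node, and if $r$ is a gap then row $r+1$ loses a node. So $r$ is a gap of $\mu$ if and only if it is a gap of $\la$. Applying this to $\la'$ as well, we find that
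\begin{equation}\tag{$*$}
G(\mu)=G(\la)\quad\text{and}\quad R(\mu)=R(\la),
\end{equation}
with two exceptions: $l$ is lost from $G(\la)$ if $(l,2)$ is removed, and $\la_1$ is lost from $R(\la)$ if $(2,\la_1)$ is removed.

\step{Case 1: $\la_l\gs2$ and $\la_1>l$.}
By Corollary~\ref{C:wide}, $G(\la)=\{l\}$ and $c(\la)=0$, so only (F2) needs checking. Suppose $m=\min R(\la)<l-1$. The differences $\la_r-\la_{r+1}$ with $r<l$ are at most $1$, and one is $0$, so $\la_l\gs\la_1-l+2\gs3$. Hence $G(\mu)=\{l\}$, $c(\mu)=0$ and $m\in R(\mu)$. Thus $\mu$ fails (F2), and so $\mu'$ is an FM-partition. Conditions (F1) and (F3) for $\mu'$ give $\mu_1-m=c(\mu')\ls1$. Then $m\gs\la_1-2\gs l-1$, a contradiction.

\step{Case 2: $\la_l=1$.}
The node $(l,1)$ has residue $i$, so $(l+1,1)$ has residue $j$. So does $(1,\la_1+1)$, by Lemma~\ref{L:CP}. Hence $\la$ and $\la'$ satisfy (F4). The node $(2,\la_1)$ also has residue $j$, so neither exception to $(*)$ occurs. It therefore suffices to show that (F3) holds for $\la$ if $\mu$ is an FM-partition, and for $\la'$ if $\mu'$ is.

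We have $c(\mu)=c(\la)-1$. If $c(\la')>0$, then also $c(\mu')=c(\la')-1$, and we are done. If $c(\la')=0$, then $\la'$ satisfies (F3), and $\mu$ has addable nodes $(l,1)$ and $(1,\la_1+1)$ of different residues. So if $\mu$ is an FM-partition, then $c(\mu)=0$ and $c(\la)=1$, as required.

\step{Case 3: $\la_l\gs2$ and $\la_1=l$.}
By Case~2 applied to $\la'$, we may assume $\la_2=l$. The situation is now symmetric in $\la$ and $\la'$, and $c(\la)=c(\la')=0$, so only (F1) and (F2) matter.

If $G(\mu)$ is empty, then $G(\la)=\{l\}$ and $\la_l=2$. This forces $\la=(l,l,l-1,\dots,2)$, which is an FM-partition. The same applies if $R(\mu)$ is empty. So after conjugating if necessary, we may assume that $\mu$ is an FM-partition, with gap $a$ say.

If $a=l$, then $G(\la)=\{l\}$ and $R(\la)\subseteq R(\mu)\cup\{l\}$, so $\la$ is an FM-partition. If $a<l$, then $\la_l=2$ and $G(\la)=\{a,l\}$, and Lemma~\ref{L:mirror} gives $R(\la)=\{l\}$. Hence $R(\mu)=\{l\}$ and $c(\mu')=0$. Condition (F3) for $\mu$ now gives $a\gs l-1$, so $\la'$ satisfies (F1) and (F2).
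\end{proof}

Theorem~\ref{T:main} follows from Propositions~\ref{P:broken} and~\ref{P:unbroken}.

\section{Broken ladders}\label{S:broken}

We now prove Proposition~\ref{P:broken}. Suppose $\la$ is a smallest irreducible partition with a broken ladder, and put $l=\ell(\la)$. Let ladder $h+1$ be broken, and let $i$ be its residue. This ladder is unchanged if we remove all removable nodes of the other residue, so by minimality there are none. Thus $\mu=\la^{-i}$ is obtained by removing all removable nodes. By minimality $\mu$ is unbroken, and so ladders $h$ and $h+2$ of $\la$ are not broken.

Choose a node $B\notin\la$ in ladder $h+1$ lying between two nodes of $\la$. Since ladder $h$ is not broken, $B$ is addable. By Lemma~\ref{L:CP},
\begin{equation}\tag{$\dagger$}
\text{$\la$ has no removable node in ladders $1,\dots,h$.}
\end{equation}
In particular, both neighbours of $B$ in ladder $h+1$ belong to $\la$.

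A \emph{cluster} is a connected component of the set of nodes of $\la$ in ladders $h,h+1,\dots$, where each node is joined to its successors. The \emph{width} of a cluster is the number of its nodes in ladder $h$. A cluster is \emph{tall} if it meets ladder $h+2$, and \emph{flat} otherwise. There are at least two clusters, because the diagonal through $B$ separates the predecessors of $B$. At most one is tall, because ladder $h+2$ is not broken.

\subsection{There is a tall cluster}

Suppose not. Then the removable nodes of $\la$ are its $m$ nodes in ladder $h+1$, and $\mu$ lies in ladders $1,\dots,h$. The \emph{rectangle} of a node $(r,s)$ is the partition $(s^r)$. One of the two neighbours of $B$ in its ladder, say $A$, has a smaller rectangle than $B$. Replace $A$ with $B$ to get $\ka$. Applying $e_i^{m-1}$ to the relation $\la\preceq\ka$ and cancelling common terms gives
\[
\mu\cup A\preceq\mu\cup B.
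\]

Let $U$ be the pointwise maximum of the fillings of $\mu$ with entries at most $h+2$. This is a filling, and $U\gs\lad+2$, with equality on the rectangle of any node of $\mu$ in ladder $h$. Let $C$ be $A$ or $B$, and consider fillings of $\mu\cup C$ with entries at most $h+2$. In such a filling $C$ has entry $h+1$, so no node of its rectangle is late. The largest such filling therefore equals $\lad$ on this rectangle and $U$ elsewhere. If the rectangle has $n_C$ nodes, the sum of its entries is
\[
\sum_{D\in\mu}U(D)+h+1-2(n_C-1).
\]
Since $n_A<n_B$, the content of the largest such filling of $\mu\cup A$ does not occur for $\mu\cup B$. This contradicts Lemma~\ref{L:count}.

\subsection{The shape of a flat cluster}

Suppose a flat cluster $F$ of width $k$ contains $(h+1,1)$. Then $F$ is a zigzag running from $(h+1,1)$ to $(h-k+1,k)$, and the node $P=(h-k,k+1)$ belongs to another cluster. The reflection $\theta(r,s)=(s+h-k,\ r-h+k)$ reverses the nodes of $F$ in ladder $h$, and takes $(h+1,1)$ to a successor $Q$ of $P$. So $\ka=(\la\setminus F)\cup\theta(F)$ is a partition with the same ladder sizes as $\la$.

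Let $T_0$ be the filling of $\la$ obtained by delaying all clusters except $F$, and let $\gamma$ be its content. A filling $T$ of $\ka$ with content $\gamma$ has no late nodes before ladder $h$. So taking $T\circ\theta$ on $F$ and $T$ elsewhere gives a filling of $\la$. This construction is injective. It does not produce $T_0$, since that would require $T(Q)=h+1$ and $T(P)=h+2$. Hence $N_\gamma(\la)>N_\gamma(\ka)$, a contradiction.

By symmetry, no flat cluster contains $(1,h+1)$ either. In view of $(\dagger)$, every flat cluster therefore consists of $k\gs2$ consecutive nodes of ladder $h$ together with the $k-1$ nodes between them in ladder $h+1$.

\subsection{The first row and column have length $h$}

We first show that if any irreducible partition $\nu$ has a cluster of the shape just described, for any $h$, then $\nu_1\ls h$. We use induction on $k$. Suppose $\nu_1>h$. The nodes of the cluster in ladder $h+1$ are removable, so by Lemma~\ref{L:CP} the node $(1,\nu_1+1)$ has the same residue $j$ as ladder $h$. Thus the irreducible partition $\nu^{+j}$ has first row longer than $h+1$. If $k>2$, it has a cluster of the same shape with $h+1$ and $k-1$ in place of $h$ and $k$, contrary to the inductive hypothesis. If $k=2$, the node of the cluster in ladder $h+1$ is still removable. It has the same residue as the addable node $(1,\nu_1+2)$, contrary to Lemma~\ref{L:CP}.

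Applying this to $\la$ and $\la'$ gives $\la_1\ls h$ and $l\ls h$. Suppose $\la_1>l$. By $(\dagger)$, ladder $\la_1$ meets row $l$ of $\la$ as well as row $1$, and is the same in $\la$ as in $\mu$. So it meets every row, which means that $\hl_r\gs\hl_1$ for all $r$. By Lemma~\ref{L:sort}, $\la$ is unbroken, a contradiction. By symmetry we conclude that $\la_1=l$.

Now suppose $l<h$. By $(\dagger)$ the last row and column of $\la$ have length at least $3$, so $l$ lies in both $G(\mu)$ and $R(\mu)$. By Proposition~\ref{P:unbroken} we may assume, after conjugating, that $\mu$ is an FM-partition. Then $\hat\mu$ never falls, and $\mu$ has no repeated part less than $l-1$. So every removable node of $\mu$ outside column $l$ lies in the last non-empty ladder of $\mu$. But a flat cluster of $\la$ leaves at least two removable nodes of $\mu$ in ladder $h$, while the tall cluster leaves a node in ladder $h+2$. This contradiction shows that $\la_1=l=h$.

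\subsection{The final count}

Ladder $h$ of $\la$ is now full. Let $w$ be the width of the tall cluster, and let $F$ be a flat cluster of least width $k$. Suppose there are $p$ flat clusters of width $k$.

We build a partition $\ka$ with the same ladder sizes as $\la$, beginning with the first $h$ ladders. Starting from $(h,1)$, divide ladder $h$ into blocks of consecutive nodes: one of size $1$, then one of size $w+k-1$, and then blocks whose sizes are the widths of the flat clusters other than $F$. Add the common successor of each pair of neighbouring nodes in the same block. Finally, add the part of $\la$ beyond ladder $h+1$, translated along the ladders so that its lowest node in ladder $h+2$ is $(h-1,4)$. The clusters of $\ka$ are the single node $(h,1)$, a tall cluster, and flat clusters of width at least $k$, of which $p-1$ have width $k$.

In $\la$, delay a flat cluster of width $k$ together with the $k-1$ nodes of ladder $h-1$ having both successors in that cluster. This gives $p$ fillings, all with the same content $\gamma$.

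Consider a filling of $\ka$ with content $\gamma$. The sets $Y_{h-1}$, $Y_h$, $Y_{h+1}$ have sizes $k-1$, $k$, $k-1$, and every other $Y_t$ is empty. The $k-1$ nodes of $Y_{h-1}$ lie in ladder $h-1$ and have at most $k$ successors altogether. So they are consecutive, and $Y_h$ consists of their $k$ consecutive successors. Of the $k+1$ successors of the nodes in $Y_h$, at most $k-1$ lie in $\ka$. Two are therefore missing, and between them lies a whole cluster of $\ka$, of width at most $k$, all of whose nodes are late.

This cluster is not tall, since $Y_{h+2}$ is empty. Nor is it the single node $(h,1)$, since then $(h-1,2)$ would lie in $Y_h$, making $(h-1,4)$ late. So it is a flat cluster of width $k$. It determines all the sets $Y_t$, and hence the filling. Thus
\[
N_\gamma(\ka)\ls p-1<N_\gamma(\la),
\]
contradicting $\la\preceq\ka$. This proves Proposition~\ref{P:broken}.\qed

\begin{thebibliography}{LLT}

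\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, Representations of the symmetric group which are irreducible over subgroups, \emph{J. Reine Angew. Math.} \textbf{530} (2001), 145--190.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} \textbf{167} (2008), 245--298.

\bibitem[DJ]{DJ} R.~Dipper and G.~James, Representations of Hecke algebras of general linear groups, \emph{Proc. London Math. Soc.} \textbf{52} (1986), 20--52.

\bibitem[F]{F} M.~Fayers, Irreducible projective representations of the symmetric group which remain irreducible in characteristic $2$, \emph{Proc. London Math. Soc.} \textbf{116} (2018), 878--928.

\bibitem[FL1]{FL1} M.~Fayers and S.~Lyle, Some reducible Specht modules for Iwahori--Hecke algebras of type $A$ with $q=-1$, \emph{J. Algebra} \textbf{321} (2009), 912--933.

\bibitem[FL2]{FL2} M.~Fayers and S.~Lyle, The reducible Specht modules for the Hecke algebra $\h_{\mathbb{C},-1}(\sym_n)$, \emph{J. Algebraic Combin.} \textbf{37} (2013), 201--241; arXiv:1106.5602.

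\bibitem[J]{J} G.~James, The decomposition matrices of $\mathrm{GL}_n(q)$ for $n\ls10$, \emph{Proc. London Math. Soc.} \textbf{60} (1990), 225--265.

\bibitem[JM]{JM} G.~James and A.~Mathas, A $q$-analogue of the Jantzen--Schaper theorem, \emph{Proc. London Math. Soc.} \textbf{74} (1997), 241--274.

\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, \emph{Comm. Math. Phys.} \textbf{181} (1996), 205--263.

\bibitem[L]{L} S.~Lyle, Some $q$-analogues of the Carter--Payne theorem, \emph{J. Reine Angew. Math.} \textbf{608} (2007), 93--121.

\bibitem[M]{M} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
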